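# When does the Lions derivative give a derivative along densities? Necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Li and Liang related the Lions derivative of a function $f$ on $\mathcal P_2(\mathbb R^d)$ to its derivative with respect to a density. They require uniform continuity of the Lions derivative, and for $d\ge2$ they assume that the density derivative exists and is regular. For locally Lipschitz $f$, differentiable at a single arbitrary measure $\mu$, we find the exact relation between the two derivatives. For three natural classes of functions, we characterize the measures at which the density derivative always exists. We also give a necessary and sufficient condition for strict differentiability. The theorem of Buckdahn, Li and Liang follows in every dimension, on every probability space, and under weaker hypotheses.

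## 1. Introduction and results

Write $\mathcal P_2=\mathcal P_2(\mathbb R^d)$, $\mathcal D=C_c^\infty(\mathbb R^d)$ and $\sigma(g)=\int g\,d\sigma$. A function $f:\mathcal P_2\to\mathbb R$ is *L-differentiable* at $\mu$ if its lift $X\mapsto f(\operatorname{law}X)$, on $L^2$ of a standard atomless probability space, is Fréchet differentiable at some $X\sim\mu$. Equivalently, there is $w=\partial f(\mu)\in L^2(\mu;\mathbb R^d)$ such that
$$f(\operatorname{law}Y)-f(\mu)=E[w(X)\cdot(Y-X)]+o(\|Y-X\|_2),\tag{1}$$
uniformly over pairs with $X\sim\mu$; see [CD, Ch. 5] and [GT]. We write $f\in C^1$, or $f\in C^{1,1}$, if the lift has a continuous, respectively Lipschitz, gradient.

### 1.1 Previous results

Buckdahn, Li and Liang [BLL] study $F(L)=f((LQ)_\xi)$, where $\mu=(LQ)_\xi$ is the law of a random variable $\xi$ under the probability $LQ$. They show that the derivative of $F$, when it exists, has the form $g(\xi)$. Their main result is the identity
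$$\nabla g=\partial f(\mu).\tag{2}$$

* For $d=1$ and $\xi\in L^4$ on Wiener space, [BLL, Theorems 3.2–3.3] proves $L^2$-differentiability of $F$ and (2). It assumes that $f\in C^1$, that $\partial f$ has linear growth, and that $f$ and $\partial f(\cdot)(x)$ are $W_1$-uniformly continuous, uniformly in $x$.
* For $d\ge2$, [BLL, Theorem 3.4] assumes in addition that $F$ has a Lipschitz derivative, that both sides of (2) exist and are bounded and uniformly continuous, and that $0<c\le L\le C$.
* Carmona and Delarue [CD, Propositions 5.48 and 5.51] obtain a linear functional derivative satisfying (2), in any dimension, when $f\in C^{1,1}$ and $\partial f$ has a version jointly continuous in $(\mu,x)$. See also [Ca] for the jointly continuous setting.
* Ren and Wang [RW] prove (2) on manifolds, assuming that $g$ exists and has a jointly continuous gradient.
* Sartor [Sa] compares the two derivatives at a single measure, under the stronger hypothesis of Wasserstein–Fisher–Rao differentiability, which already includes reweighting.

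To my knowledge, no earlier result derives the density derivative from L-differentiability at a single measure, or gives necessary conditions on $\mu$ for existence or for (2).

### 1.2 Definitions

Let $m(x)=1+|x|$. Let $\mathcal G$ be the space of locally Lipschitz functions with $[g]:=\|\nabla g/m\|_\infty<\infty$. Let $\mathcal M$ be the space of signed measures of total mass zero with $\int m^2\,d|\sigma|<\infty$, with the Fortet–Mourier norm
$$\|\sigma\|=\sup\{\sigma(g):[g]\le1\}.$$
For functions on $\mathcal P_2$, **Lipschitz** always refers to this norm. Every $W_1$-Lipschitz function is Lipschitz. A bound $|\partial f(\nu)|\le Km$ for $\nu$ near $\mu$, which holds in [BLL], makes $f$ Lipschitz near $\mu$ (Lemma 6).

An *approach* to $\mu$ in direction $\sigma\in\mathcal M$ is a sequence $\nu_n\in\mathcal P_2$, $t_n\to0^+$, with $\|(\nu_n-\mu)/t_n-\sigma\|\to0$. The limit points of $(f(\nu_n)-f(\mu))/t_n$ are *derived numbers* in direction $\sigma$. Let $L^p_0$ denote the mean-zero elements of $L^p$. We use the following derivatives at $\mu$.

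* A **weak Lions derivative** is a field $w\in L^2(\mu;\mathbb R^d)$ such that, for every $v\in\mathcal D^d$ and as $t\downarrow0$,
$$f((\mathrm{id}+tv)_\#\mu)=f(\mu)+t\,\mu(w\cdot v)+o(t).$$
This is implied by (1).
* A **density derivative** is a function $u\in L^1(\mu)$ with $f((1+th)\mu)=f(\mu)+t\,\mu(uh)+o(t)$ for every $h\in L_0^\infty(\mu)$.
* A **flat derivative on** a closed set $S\supset\operatorname{supp}\mu$ is a function $g\in\mathcal G$ such that $(f(\nu_n)-f(\mu))/t_n\to\sigma(g)$ for every approach with all $\nu_n$ supported in $S$. It is in particular a density derivative.
* A **strict flat derivative** is a function $g\in\mathcal G$ such that $(f(\nu_n')-f(\nu_n))/t_n\to\sigma(g)$ whenever $\nu_n\to\mu$, $t_n\to0^+$ and $(\nu'_n-\nu_n)/t_n\to\sigma$ in $\mathcal M$.

Alberti and Marchese [AM] attach to every finite measure $\mu$ a field of subspaces $V_\mu(x)\subset\mathbb R^d$, its *decomposability bundle*. Lipschitz functions are differentiable along it $\mu$-a.e. We write $P_\mu(x)$ for the orthogonal projection onto $V_\mu(x)$, and $\nabla_\mu g(x)\in V_\mu(x)$ for the gradient along $V_\mu(x)$.

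### 1.3 New results

Throughout, $\mu\in\mathcal P_2$ is arbitrary, $S=\operatorname{supp}\mu$ and $K>0$.

**Theorem 1 (the exact form of the identity).**

**(a)** *Let $f$ be $K$-Lipschitz near $\mu$, with weak Lions derivative $w$ at $\mu$. Then $|w|\le Km$ $\mu$-a.e., and the set $G$ of all $g\in\mathcal G$ with $[g]\le K$ and*
$$\nabla_\mu g=P_\mu w\qquad\mu\text{-a.e.}\tag{3}$$
*is nonempty. Every derived number in a direction $\sigma$ equals $\sigma(g)$ for some $g\in G$. Every density derivative agrees $\mu$-a.e. with some $g\in G$.*

**(b)** *Conversely, suppose that $g\in\mathcal G$ and $w/m\in L^\infty(\mu;\mathbb R^d)$ satisfy (3). Then some Lipschitz $f\in C^1$ has, at $\mu$, Lions derivative $w$ and flat derivative $g$ on $\mathbb R^d$.*

**(c)** *If $\mu$ is absolutely continuous, (3) says that (2) holds $\mu$-a.e. Otherwise, some Lipschitz $f\in C^1$ has flat derivative $0$ on $\mathbb R^d$ at $\mu$, while $\partial f(\mu)\ne0$.*

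Call $\mu$ **Lipschitz-connected** if every $g\in\mathcal G$ with $\nabla_\mu g=0$ $\mu$-a.e. is constant on $S$. Call $S$ **chain-connected** if, for all $a,b\in S$,
$$\Delta(a,b):=\inf\Big\{\sum_{i=1}^k|x_i-x_{i-1}|^2:\ k\ge1,\ x_i\in S,\ x_0=a,\ x_k=b\Big\}=0.$$

**Theorem 2 (exactly when the derivative exists).**

**(A) No growth condition.** *Let $p,q\in[1,\infty]$ be conjugate, with $m^2\in L^q(\mu)$. Suppose that, for some $C$,*
$$\|\varphi-\mu(\varphi)\|_{L^q(\mu)}\le C\|\nabla\varphi\|_{L^2(\mu)}\qquad(\varphi\in\mathcal D).\tag{4}$$
*Then for every $f$ that is L-differentiable at $\mu$ there is $u\in L^q_0(\mu)$ with*
$$f((1+h)\mu)=f(\mu)+\mu(uh)+o(\|h\|_p)\qquad(h\in L^p_0(\mu),\ h\ge-1).\tag{5}$$
*Moreover, (2) holds in the Sobolev sense: $(u,\partial f(\mu))$ is a limit in $L^q\times L^2$ of pairs $(\varphi-\mu(\varphi),\nabla\varphi)$, $\varphi\in\mathcal D$. If (4) holds for no $C$, then (5) fails for some $f\in C^1$.*

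**(B) Lipschitz functions.** *If $\mu$ is Lipschitz-connected, every $f$ as in Theorem 1(a) has a flat derivative on $S$, namely any $g\in G$. Otherwise, some Lipschitz $f\in C^1$ has no density derivative at $\mu$.*

**(C) $C^{1,1}$ functions.** *If $S$ is chain-connected, every $f\in C^{1,1}$ has a flat derivative on $S$ at $\mu$. Otherwise, some $f\in C^{1,1}$ has no density derivative at $\mu$.*

**Proposition 3.** *Lipschitz-connectedness depends only on the null sets of $\mu$. Moreover:*

1. *It holds if $\mathrm{Leb}|_U\ll\mu$ and $S\subset\overline U$ for some connected open set $U$.*
2. *For $d=1$, it holds if and only if $\mathrm{Leb}|_I\ll\mu$, where $I$ is the convex hull of $S$.*
3. *It holds for the law of every Malliavin differentiable vector $\xi\in(\mathbb D^{1,2})^d$. No nondegeneracy is required.*

The three conditions of Theorem 2 already differ on $\mathbb R$. The density $\frac32x^2\mathbf 1_{[-1,1]}$ is Lipschitz-connected but violates (4), as one sees by testing with a steep step at $0$. A smooth density vanishing exactly on a fat Cantor set has chain-connected support but is not Lipschitz-connected.

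At a general measure, some hypothesis on nearby derivatives is therefore needed. Let $\mathcal A\subset\mathcal P_2$ be the dense convex set of measures equivalent to Lebesgue measure.

**Theorem 4 (strict differentiability).** *Let $f$ be Lipschitz near $\mu$, with a weak Lions derivative $w_\nu$ at each $\nu\in\mathcal A$ near $\mu$. Then $f$ has a strict flat derivative $g$ at $\mu$ if and only if $w_\nu$ converges in the sense of distributions as $\nu\to\mu$ in $\mathcal A$. The limit is then $\nabla g$.*

**Corollary 5 (the setting of [BLL]).** *Let $(\Omega,\mathcal F,Q)$ be any probability space, and let $p,q\in[1,\infty]$ be conjugate. Let $\xi$ be $\mathbb R^d$-valued with $|\xi|^2\in L^q(Q)$. Let $L\in L^p(Q)$ be a probability density and $\mu=(LQ)_\xi$. Suppose that $f$ is L-differentiable near $\mu$, with $|\partial f(\nu)|\le Km$ there. Assume one of the following:*

*(i) $L>0$ a.s. and $Q_\xi$ is Lipschitz-connected.*

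*(ii) For some choice of versions, $\partial f(\nu)\to\partial f(\mu)$ in distributions as $\nu\to\mu$ in $\mathcal A$.*

*Then there is $g\in\mathcal G$ with $\nabla_\mu g=P_\mu\partial f(\mu)$ such that, for densities $L'\in L^p(Q)$,*
$$F(L')-F(L)=E^Q[g(\xi)(L'-L)]+o(\|L'-L\|_p).\tag{6}$$
*In case (ii), (2) holds Lebesgue-a.e. It holds at every point if $\partial f(\nu)\to\partial f(\mu)$ locally uniformly as $\nu\to\mu$ in $\mathcal P_2$. If the hypotheses of case (ii) hold at every $\mu$, then $F$ is continuously differentiable.*

In the notation of [BLL], $\partial_1F(\mu,\cdot)=g-\mu(g)$, and (6) gives the chain rule along any $L^p$-differentiable curve of densities. Assumption 1 of [BLL] implies the growth bound and the uniform convergence. Taking $p=2$ therefore extends their one-dimensional theorem to all dimensions and removes all the additional hypotheses of their Theorem 3.4. When $\xi\in(\mathbb D^{1,2})^d$, case (i) gives (6) with no continuity assumption on $\partial f$.

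## 2. Preliminaries

### 2.1 The norm

For $g\in\mathcal G$,
$$|g(y)-g(x)|\le[g]\,(m(x)+|y-x|)\,|y-x|.\tag{7}$$
By (7), $W_2$-convergence implies norm convergence. Conversely, norm convergence implies $W_1$-convergence and convergence of second moments. So the two topologies on $\mathcal P_2$ agree.

Write $g_n\rightharpoonup g$ if $\sup_n[g_n]<\infty$ and $g_n-g_n(0)\to g-g(0)$ locally uniformly. Then $[g]\le\liminf[g_n]$, and $\sigma(g_n)\to\sigma(g)$ for $\sigma\in\mathcal M$ by dominated convergence. By Arzelà–Ascoli, every sequence with $\sup_n[g_n]<\infty$ has a subsequence converging in this sense.

Put $\mathsf d(x,y)=\|\delta_x-\delta_y\|$. By (7), $[g]\le K$ if and only if $g$ is $K$-Lipschitz for $\mathsf d$.

**Lemma 6.** *(i) If $[g]\le K$, there are $\varphi_n\in\mathcal D$ with $[\varphi_n]\le K$ and $\varphi_n\rightharpoonup g$. In particular, $\|\sigma\|$ can be computed using only functions in $\mathcal D$.*

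*(ii) If $f$ is L-differentiable near $\mu$, with $|\partial f(\nu)|\le Km$ $\nu$-a.e. there, then $f$ is $8K$-Lipschitz near $\mu$.*

*Proof.* (i) Truncate $g$ at levels $\pm n$, multiply by $\chi(x/n^2)$ for a fixed cutoff $\chi$ equal to $1$ near $0$, and mollify at scale $1/n$. The resulting seminorm is at most $K+O(1/n)$. Multiply by a suitable factor tending to $1$.

(ii) Let $|x|\ge|y|$. The function $z\mapsto\frac12m(x)\min(|z-x|,|x-y|/4)$ has seminorm at most $1$, since $|x-y|/4\le|x|/2$. Hence
$$\tfrac12|x-y|^2\le\max(m(x),m(y))\,|x-y|\le8\,\mathsf d(x,y).$$
By Kantorovich–Rubinstein duality, there are $X\sim\nu$ and $Y\sim\nu'$ with $E\,\mathsf d(X,Y)=\|\nu-\nu'\|$. Then $E|X-Y|^2\le16\|\nu-\nu'\|$. If $\nu,\nu'$ are close enough to $\mu$, the laws along the segment $[X,Y]$ therefore stay in the given neighbourhood. The mean value theorem gives
$$|f(\nu')-f(\nu)|\le K\,E[\max(m(X),m(Y))|X-Y|]\le8K\|\nu-\nu'\|.\qquad\square$$

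### 2.2 The decomposability bundle

We use the following published facts, valid for every finite Borel measure $\lambda$ on $\mathbb R^d$.

* **(V1)** Every Lipschitz function is differentiable along $V_\lambda(x)$ at $\lambda$-a.e. $x$ [AM, Theorem 1.1].
* **(V2)** If $\lambda'\ll\lambda$, then $V_{\lambda'}=V_\lambda$ $\lambda'$-a.e. [AM, Proposition 2.9].
* **(V3)** $V_\lambda=\mathbb R^d$ $\lambda$-a.e. if and only if $\lambda\ll\mathrm{Leb}$. This follows from [AM] and De Philippis–Rindler [DR]; see [ABM, Theorem 2.4].
* **(V4)** If $z\in L^1(\lambda;\mathbb R^d)$ and $\operatorname{div}(z\lambda)$ is a finite measure, then $z\in V_\lambda$ $\lambda$-a.e. [AM, Theorem 5.10].
* **(V5)** If $g_n\to g$ uniformly with bounded Lipschitz constants, then $\nabla_\lambda g_n\to\nabla_\lambda g$ weakly-$*$ in $L^\infty(\lambda)$ [ABM, Theorem 1.3(i)].

By cutoff, (V1) extends to $\mathcal G$, with $|\nabla_\lambda g|\le[g]m$. In the same way, (V5) gives
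$$g_n\rightharpoonup g,\quad m|z|\in L^1(\lambda)\quad\Longrightarrow\quad\lambda(\nabla_\lambda g_n\cdot z)\to\lambda(\nabla_\lambda g\cdot z).\tag{8}$$

It follows that $\nabla_\mu g$ depends only on $g|_S$. Indeed, if $g=0$ on $S$, apply (8) to $\operatorname{sgn}(g)(|g|-1/n)_+$, which vanishes near $S$.

## 3. Three lemmas

For $v\in L^2(\mu;\mathbb R^d)$ and $\sigma\in\mathcal M$, put
$$N(v,\sigma)=\sup\{\mu(\nabla\varphi\cdot v)-\sigma(\varphi):\ \varphi\in\mathcal D,\ [\varphi]\le1\}.$$
This is a seminorm in $(v,\sigma)$, bounded by $\|m\|_{L^2(\mu)}\|v\|_{L^2(\mu)}+\|\sigma\|$.

The first two lemmas belong to the circle of ideas of [BCJ], [ABM] and [AAB]. We prove the forms that we need.

**Lemma 7 (closure of the gradient).** *For $g\in\mathcal G$ and $w\in L^2(\mu;\mathbb R^d)$, the following are equivalent.*

*(a) $[g]\le K$, and $\mu$-a.e. we have $|w|\le Km$ and $\nabla_\mu g=P_\mu w$.*

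*(b) There are $\varphi_n\in\mathcal D$ with $[\varphi_n]\le K$, $\varphi_n\rightharpoonup g$ and $\nabla\varphi_n\to w$ in $L^2(\mu)$.*

*Proof.* Since $\nabla_\mu\varphi_n=P_\mu\nabla\varphi_n$, (8) shows that (b) implies (a).

Assume (a). We claim that, for all $v$ and $\sigma$,
$$\mu(w\cdot v)-\sigma(g)\le K\,N(v,\sigma).\tag{9}$$
Apply the Hahn–Banach and Riesz theorems to the subspace $\{\nabla\varphi/m:\varphi\in\mathcal D\}$ of $C_0(\mathbb R^d;\mathbb R^d)$. We obtain a vector measure $R$ with
$$\int m\,d|R|=N(v,\sigma),\qquad \mu(\nabla\varphi\cdot v)-\sigma(\varphi)=\int\nabla\varphi\cdot dR\quad(\varphi\in\mathcal D).$$
Write $R=z\lambda$, where $\lambda=\mu+\lambda_s$ is finite and $\lambda_s\perp\mu$. On a $\mu$-null set carrying $\lambda_s$, redefine $v=0$ and $w=\nabla_\lambda g$. By (V2), we then have $P_\lambda w=\nabla_\lambda g$ and $|w|\le Km$ $\lambda$-a.e. Also
$$\sigma(\varphi)=\lambda(\nabla\varphi\cdot(v-z))\qquad(\varphi\in\mathcal D).$$
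By (V4), $v-z\in V_\lambda$ $\lambda$-a.e. Since $m|v-z|\in L^1(\lambda)$, Lemma 6(i) and (8) give
$$\sigma(g)=\lambda(\nabla_\lambda g\cdot(v-z))=\lambda(w\cdot(v-z)).$$
Thus $\mu(w\cdot v)-\sigma(g)=\lambda(w\cdot z)\le K\int m\,d|R|$, which is (9).

Let $(x_j)$ be dense in $\mathbb R^d$, and apply (9) to measures $\sigma$ supported in $\{0,x_1,\dots,x_n\}$. By the separation theorem, $(w,(g(x_j)-g(0))_{j\le n})$ lies in the closure, in $L^2(\mu;\mathbb R^d)\times\mathbb R^n$, of the convex set
$$\{(\nabla\varphi,(\varphi(x_j)-\varphi(0))_{j\le n}):\ \varphi\in\mathcal D,\ [\varphi]\le K\}.$$
Choose $\varphi_n$ approximating this point within $1/n$. Equicontinuity gives (b). $\square$

**Lemma 8 (transport versus reweighting).** *For $v\in\mathcal D^d$ and $\sigma\in\mathcal M$,*
$$\limsup_{t\downarrow0}\Big\|\frac{(\mathrm{id}+tv)_\#\mu-\mu}{t}-\sigma\Big\|\le N(v,\sigma).$$

*Proof.* Let $0<t\le1$, and let $\varphi\in\mathcal D$ with $[\varphi]\le1$. Put
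$$\psi(x)=\int_0^1\varphi(x+stv(x))\,ds,\qquad a(x)=\int_0^1(\nabla\varphi)(x+stv(x))\,ds.$$
Then $\psi\in\mathcal D$ and $\varphi(x+tv(x))-\varphi(x)=t\,a(x)\cdot v(x)$. Since $v$ has compact support, there is $C$, depending only on $v$, with
$$|a|\le m+Ct,\qquad|\nabla\psi-a|\le Ct,\qquad|\psi-\varphi|\le Ct.$$
Thus $[\psi]\le1+2Ct$. With $C'$ depending only on $v$ and $\sigma$,
$$\mu(a\cdot v)-\sigma(\varphi)\le\mu(\nabla\psi\cdot v)-\sigma(\psi)+C't\le(1+2Ct)N(v,\sigma)+C't.$$
Take the supremum over $\varphi$, and let $t\downarrow0$. $\square$

The next lemma builds a $C^1$ function that equals a different linear functional at each scale around $\mu$.

**Lemma 9 (gluing).** *Let $\varphi_n\in\mathcal D$ satisfy $\|\nabla\varphi_n-w\|_{L^2(\mu)}\le2^{-n}$ for $n\ge0$. There are a seminorm $r\le\|\cdot\|$ on $\mathcal M$ and constants $C_n$, with $|\sigma(\varphi_n)|\le C_nr(\sigma)$, such that the following holds.*

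*For any numbers $\varepsilon_n>0$, there are $s_n\in(0,\varepsilon_n]$ decreasing to $0$ and $f\in C^1$ with $f(\mu)=0$, $\partial f(\mu)=w$ and*
$$f(\nu)=\sum_{n\ge0}\theta_n(r(\nu-\mu))\,(\nu-\mu)(\varphi_n).\tag{10}$$
*Here $(\theta_n)$ is a locally finite partition of unity on $(0,\infty)$, each $\theta_n$ vanishes near $0$, and $\theta_n(s_n)=1$. If $\sup_n[\varphi_n]\le K$, then $f$ is $(K+1)$-Lipschitz.*

*Proof.* Put $\psi_n=\varphi_n-\varphi_{n-1}$ for $n\ge1$, so that $\mu(|\nabla\psi_n|^2)\le9\cdot4^{-n}$. Enumerate all the functions $\varphi_n$ and $|\nabla\psi_n|^2$ as $(\zeta_k)$. Choose $a_k>0$ with $\sum_k a_k^2(\|\zeta_k\|_\infty+\|\nabla\zeta_k\|_\infty+\|\nabla^2\zeta_k\|_\infty)^2\le1$, and define
$$r(\sigma)=\Big(\sum_ka_k^2\,\sigma(\zeta_k)^2\Big)^{1/2}.$$
Then $r\le\|\cdot\|$. For suitable $C_n\ge1$, each of $|\sigma(\varphi_n)|$, $|\sigma(\psi_n)|$ and $|\sigma(|\nabla\psi_n|^2)|$ is at most $C_nr(\sigma)$.

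The map $X\mapsto(a_kE\zeta_k(X))_k$ from $L^2$ to $\ell^2$ is $C^1$ and $1$-Lipschitz. So $\tilde r(X)=r(\operatorname{law}X-\mu)$ is $C^1$ where it is positive, with gradient of norm at most $1$.

Choose inductively $s_0>s_1>\dots$ with $s_n\le\min(\varepsilon_n,4^{-n-1}/C_{n+1})$, and smooth $\chi_n:[0,\infty)\to[0,1]$ for $n\ge1$, such that
$$\chi_n=1\text{ on }[0,s_n],\qquad\chi_n=0\text{ on }[s_{n-1},\infty),\qquad s|\chi_n'(s)|\le2^{-n}/C_n.$$
This is possible, with $s_n$ small enough, because $\int_0^1ds/s=\infty$. With $\sigma=\nu-\mu$, set
$$f(\nu)=\sigma(\varphi_0)+\sum_{n\ge1}\chi_n(r(\sigma))\,\sigma(\psi_n).$$
For each $\nu$, only finitely many terms are nonzero. Summation by parts gives (10), with $\theta_n=\chi_n-\chi_{n+1}$ and $\chi_0=1$.

The lift of the $n$th term is $C^1$, with gradient
$$\chi_n(\tilde r)\nabla\psi_n(X)+\chi_n'(\tilde r)\,\sigma(\psi_n)\,\nabla\tilde r(X).$$
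The second summand has norm at most $2^{-n}$. The first vanishes unless $\tilde r<s_{n-1}$, and in that case
$$\nu(|\nabla\psi_n|^2)\le\mu(|\nabla\psi_n|^2)+C_ns_{n-1}\le10\cdot4^{-n}.$$
So the series of gradients converges uniformly. Hence $f\in C^1$, and $\partial f(\mu)=\nabla\varphi_0+\sum_n\nabla\psi_n=w$.

Finally, differentiate the $M$th partial sum along a segment of measures with direction $\tau$. The derivative is
$$\tau\Big(\varphi_0+\sum_{n=1}^M\chi_n(r)\psi_n\Big)+\sum_{n=1}^M\chi_n'(r)\,\sigma(\psi_n)\,\dot r,\qquad|\dot r|\le\|\tau\|.$$
The function in parentheses is a convex combination of $\varphi_0,\dots,\varphi_M$. So the derivative is bounded by $(K+1)\|\tau\|$ in absolute value. Integrate, and let $M\to\infty$. $\square$

## 4. Proof of Theorem 1

**(a)** Let $\ell$ be a derived number of an approach $(\nu_n,t_n)$ in direction $\sigma$. It is finite because $f$ is Lipschitz near $\mu$. For $v\in\mathcal D^d$, compare $f(\nu_n)$ with $f((\mathrm{id}+t_nv)_\#\mu)$. The Lipschitz bound and Lemma 8 give
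$$|\mu(w\cdot v)-\ell|\le K\,N(v,\sigma).\tag{11}$$
By density, this holds for all $v\in L^2(\mu;\mathbb R^d)$. The constant approach $\nu_n=\mu$ gives (11) with $(\sigma,\ell)=(0,0)$. By homogeneity, these two cases yield
$$\mu(w\cdot v)-s\ell\le K\,N(v,s\sigma)\qquad\text{for all }v\text{ and all }s\in\mathbb R.$$
By the separation theorem, there are $\varphi_n\in\mathcal D$ with $[\varphi_n]\le K$, $\nabla\varphi_n\to w$ in $L^2(\mu)$, and $\sigma(\varphi_n)\to\ell$. Along a subsequence, $\varphi_n\rightharpoonup g$. Then $\ell=\sigma(g)$, and Lemma 7 gives $g\in G$ and $|w|\le Km$. Applying this to the constant approach shows that $G\neq\emptyset$.

If $u$ is a density derivative, (11) gives
$$\mu(w\cdot v)-\mu(uh)\le K\,N(v,h\mu)\qquad(h\in L_0^\infty(\mu)).$$
The dual of $L^1(\mu)/\mathbb R$ is $L^\infty_0(\mu)$. Separation in $L^2(\mu;\mathbb R^d)\times(L^1(\mu)/\mathbb R)$ therefore yields $\varphi_n\in\mathcal D$ with $[\varphi_n]\le K$, $\nabla\varphi_n\to w$, and $\varphi_n\to u$ in $L^1(\mu)$ modulo constants. A subsequential limit $g$ belongs to $G$ and differs from $u$ by a constant $\mu$-a.e. Absorb this constant into $g$.

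**(b)** Apply Lemma 7 with $K$ large, pass to a subsequence with $\|\nabla\varphi_n-w\|_{L^2(\mu)}\le2^{-n}$, and take $f$ from Lemma 9.

Consider an approach $(\nu_k,t_k)$ in direction $\sigma$, and put $\sigma_k=(\nu_k-\mu)/t_k$. Since $r(\nu_k-\mu)\to0$, (10) gives $f(\nu_k)/t_k=\sigma_k(\bar\varphi_k)$, where $\bar\varphi_k$ is a convex combination of functions $\varphi_n$ with $n\ge n_k$, and $n_k\to\infty$. (If $r(\nu_k-\mu)=0$, take $\bar\varphi_k=\varphi_k$; both sides vanish.) Since $[\bar\varphi_k]\le K$, $\|\sigma_k-\sigma\|\to0$ and $\sigma(\varphi_n)\to\sigma(g)$, the quotients converge to $\sigma(g)$.

**(c)** The first statement follows from (V3). If $\mu$ is not absolutely continuous, (V3) gives a coordinate vector $e_i$ such that $w=e_i-P_\mu e_i$ is nonzero in $L^\infty(\mu)$. Apply (b) with this $w$ and $g=0$. $\square$

## 5. Proof of Theorem 2 and Proposition 3

### Part (A)

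**Sufficiency.** Let $\nu=(1+h)\mu$, which is in $\mathcal P_2$ by Hölder's inequality, and let $a=C\|h\|_p$. By (4),
$$|(\nu-\mu)(\varphi)|\le a\|\nabla\varphi\|_{L^2(\mu)}$$
for $\varphi\in\mathcal D$. By cutoff, the same holds for smooth bounded $\varphi$ with bounded gradient. This implies
$$W_2(\mu,\nu)\le2a.\tag{12}$$
This is Peyre's inequality [Pe]; see also [Li]. We recall a Hamilton–Jacobi proof, which covers singular measures.

By Kantorovich duality and the Hopf–Lax formula, $\frac12W_2^2(\mu,\nu)$ is the supremum of $\nu(U_1)-\mu(U_0)$ over bounded Lipschitz $U$ satisfying $\partial_sU+\frac12|\nabla U|^2\le0$ a.e. By mollification and Jensen's inequality, we may take $U$ smooth. For $\mu_s=(1-s)^2\mu+(1-(1-s)^2)\nu$,
$$\frac{d}{ds}\mu_s(U_s)\le2(1-s)a\|\nabla U_s\|_{L^2(\mu)}-\frac{(1-s)^2}2\|\nabla U_s\|^2_{L^2(\mu)}\le2a^2.$$
Integration proves (12).

The field $w=\partial f(\mu)$ lies in the $L^2(\mu)$-closure of $\{\nabla\varphi:\varphi\in\mathcal D\}$ [GT, Corollary 3.22]. Choose $\nabla\varphi_n\to w$. By (4), $u_n=\varphi_n-\mu(\varphi_n)$ converges in $L^q(\mu)$ to some $u$.

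Apply (1), and Taylor's formula for $\varphi_n$, to an optimal coupling of $\mu$ and $\nu$. With $W=W_2(\mu,\nu)$, we get
$$|f(\nu)-f(\mu)-\mu(uh)|\le\|w-\nabla\varphi_n\|_2W+\|\nabla^2\varphi_n\|_\infty W^2+\|u-u_n\|_q\|h\|_p+o(W).$$
Divide by $\|h\|_p$ and use (12). Let $\|h\|_p\to0$, and then $n\to\infty$. This proves (5).

**Necessity.** If (4) holds for no $C$, there are $\varphi_n\in\mathcal D$ with $\|\nabla\varphi_n\|_2\le2^{-n}$ and $\|\varphi_n-\mu(\varphi_n)\|_q>2(n+1)$. By duality and centring, there are $h_n\in L_0^\infty(\mu)$ with $\|h_n\|_p\le1$ and $\mu(\varphi_nh_n)\ge n+1$.

Apply Lemma 9 with $w=0$, noting that $r(h_n\mu)>0$. Choose $\varepsilon_n$ so small that $t_n=s_n/r(h_n\mu)$ satisfies $\|t_nh_n\|_\infty\le1/(n+2)$. By (10),
$$f((1+t_nh_n)\mu)-f(\mu)=t_n\mu(\varphi_nh_n)\ge(n+1)\|t_nh_n\|_p.$$
So (5) cannot hold. $\square$

### Part (B)

Suppose that $\mu$ is Lipschitz-connected. Any two elements of $G$ then differ by a constant on $S$. The direction $\sigma$ of an approach supported in $S$ is itself supported in $S$. By Theorem 1(a), the bounded sequence of difference quotients has $\sigma(g)$ as its only limit point, for any $g\in G$.

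Conversely, suppose that $\nabla_\mu g=0$ and $g$ is not constant on $S$. Choose $h\in L_0^\infty(\mu)$ with $\mu(gh)\ne0$. Lemma 7 gives $\varphi_n\rightharpoonup g$ with $\|\nabla\varphi_n\|_{L^2(\mu)}\le2^{-n}$. Replace the odd terms by $0$, and take the Lipschitz function $f\in C^1$ of Lemma 9.

We have $r(h\mu)>0$, since $\mu(\varphi_nh)\ne0$ for large even $n$. For $t_n=s_n/r(h\mu)\to0$ and large $n$, (10) gives
$$\frac{f((1+t_nh)\mu)-f(\mu)}{t_n}=\mu(\varphi_nh).$$
This is $0$ for odd $n$, and tends to $\mu(gh)\ne0$ along even $n$. $\square$

### Part (C)

**Sufficiency.** Let the gradient of the lift be $\Lambda$-Lipschitz. Each $\partial f(\nu)$ then has a $\Lambda$-Lipschitz version [CD, Proposition 5.36], and
$$|\partial f(\nu)(x)|\le\|\partial f(\nu)\|_{L^2(\nu)}+\Lambda\int|x-y|\,d\nu(y).$$
By Lemma 6, $f$ is $K$-Lipschitz near $\mu$ for some $K$. Let $w$ be a Lipschitz version of $\partial f(\mu)$. For a compactly supported finite positive measure $\gamma$ on $S\times S$, define
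$$I(\gamma)=\int w(x)\cdot(y-x)\,d\gamma,\qquad\mathcal E(\gamma)=\int|y-x|^2d\gamma,\qquad\partial\gamma=\int(\delta_y-\delta_x)\,d\gamma.$$
We claim that, for every finitely supported $\gamma$ and every derived number $\ell$ in a direction $\sigma$,
$$|\ell-I(\gamma)|\le\tfrac\Lambda2\mathcal E(\gamma)+K\|\sigma-\partial\gamma\|.\tag{13}$$

Let $\mu_x^\varepsilon$ be the normalized restriction of $\mu$ to $B(x,\varepsilon)$, and put $\gamma^\varepsilon=\int\mu_x^\varepsilon\otimes\mu_y^\varepsilon\,d\gamma$. Its first marginal $\gamma_1^\varepsilon$ is bounded by a multiple of $\mu$. For small $t>0$, the measure $(\mathrm{id},\mathrm{id})_\#(\mu-t\gamma_1^\varepsilon)+t\gamma^\varepsilon$ therefore couples $\mu$ with $\mu+t\,\partial\gamma^\varepsilon$. Taylor's formula for the lift gives
$$|f(\mu+t\,\partial\gamma^\varepsilon)-f(\mu)-tI(\gamma^\varepsilon)|\le\tfrac\Lambda2t\,\mathcal E(\gamma^\varepsilon).$$
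Take $t=t_n$, and compare with $f(\nu_n)$ using the Lipschitz bound. This proves (13) for $\gamma^\varepsilon$. Letting $\varepsilon\to0$ proves the claim.

Let $\tau\in\mathcal M$ have finite support in $S$. By chain-connectedness, there are finitely supported $\gamma_k,\gamma_k'$ with $\partial\gamma_k=\tau$, $\partial\gamma_k'=-\tau$, and $\mathcal E(\gamma_k),\mathcal E(\gamma'_k)\to0$. Apply (13) with $(\sigma,\ell)=(0,0)$ to $\gamma_k+\gamma_j'$. It gives $I(\gamma_k)+I(\gamma_j')\to0$ as $k,j\to\infty$.

Hence $J(\tau)=\lim_kI(\gamma_k)$ exists and does not depend on the choice of $(\gamma_k)$. The map $J$ is additive, positively homogeneous and odd, so it is linear. By (13), $|J(\tau)|\le K\|\tau\|$.

Fix $a\in S$. The function $g(x)=J(\delta_x-\delta_a)$ is $K$-Lipschitz on $(S,\mathsf d)$, so McShane's theorem extends it to an element of $\mathcal G$. We have $J(\tau)=\tau(g)$, and (13) now gives
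$$|\ell-\tau(g)|\le K\|\sigma-\tau\|.$$
Every $\sigma\in\mathcal M$ supported in $S$ is a norm limit of such measures $\tau$, since finitely supported probabilities are dense in $\mathcal P_2(S)$. Thus $\ell=\sigma(g)$, and $g$ is a flat derivative on $S$.

**Necessity.** Suppose that $\Delta(a,b)>0$. Since $\Delta$ is a pseudometric, $u=\min(\Delta(a,\cdot),1)$ is nonconstant on $S$ and satisfies $|u(x)-u(y)|\le|x-y|^2$. Put $h=u-\mu(u)$. Integrating this inequality against a coupling gives, for $|t|\le1$,
$$W_2^2(\mu,(1+th)\mu)\ge|t|\,\mu(h^2),\qquad\text{where }\mu(h^2)>0.\tag{14}$$

We use the regularization of Lasry and Lions [LL]:
$$f(\nu)=\sup_{\eta\in\mathcal P_2}\big(W_2^2(\eta,\mu)-2W_2^2(\eta,\nu)\big).$$
The choice $\eta=\nu$ and the triangle inequality give $W_2^2(\cdot,\mu)\le f\le2W_2^2(\cdot,\mu)$.

On an atomless space, $W_2(\operatorname{law}X,\eta)=\inf_{Y\sim\eta}\|X-Y\|_2$. So the lift is
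$$\tilde f(X)=\sup_Y\big(\Phi(Y)-2\|X-Y\|_2^2\big),\qquad\Phi(Y)=\inf_{Z\sim\mu}\|Y-Z\|_2^2.$$
The function $\tilde f+2\|\cdot\|_2^2$ is convex, being a supremum of affine functions. Also
$$\tilde f(X)-2\|X\|_2^2=\sup_Y\big(\Phi(Y)-\|Y\|_2^2-\|Y-2X\|_2^2\big)$$
is concave, because the expression in parentheses is jointly concave in $(X,Y)$. A locally bounded function on a Hilbert space with these two properties is $C^{1,1}$ [LL].

Finally, $f(\mu)=0$, and $f((1+th)\mu)\ge|t|\mu(h^2)$ by (14). So $f$ has no density derivative at $\mu$. $\square$

### Proof of Proposition 3

Equivalent measures have the same support and, by (V2), the same bundle. This proves the first assertion.

1. If $\nabla_\mu g=0$, then (V2) and (V3) give $\nabla g=0$ Lebesgue-a.e. on $U$. So $g$ is constant on $\overline U$.

2. Sufficiency follows from item 1, the case of a Dirac mass being trivial. If $\mathrm{Leb}|_I\not\ll\mu$, choose a compact $\mu$-null set $Z\subset I$ of positive length. The function $g(x)=\int_0^x\mathbf 1_Z$ is locally constant off $Z$, so $\nabla_\mu g=0$. It is not constant on $S$.

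3. Let $\mu$ be the law of $\xi$, and suppose that $\nabla_\mu g=0$. Take $\varphi_n\rightharpoonup g$ from Lemma 7 with $w=0$. The Maurey–Pisier inequality [Pi, Theorem 2.2], extended by density, gives $E|Y-EY|\le\frac\pi2E\|DY\|$ for $Y\in\mathbb D^{1,2}$. Hence
$$E|\varphi_n(\xi)-E\varphi_n(\xi)|\le\tfrac\pi2\|\nabla\varphi_n\|_{L^2(\mu)}\,(E\|D\xi\|^2)^{1/2}\to0.$$
So $g$ is constant $\mu$-a.e., and therefore on $S$. $\square$

## 6. Proof of Theorem 4 and Corollary 5

### Proof of Theorem 4

Let $B\subset\mathcal P_2$ be an open norm ball around $\mu$ on which the hypotheses hold, with Lipschitz constant $K$. Let $\nu\in\mathcal A\cap B$. By Proposition 3, Theorem 2(B) and Theorem 1(c), $f$ has a flat derivative $g_\nu$ on $\mathbb R^d$ at $\nu$, with
$$g_\nu(0)=0,\qquad[g_\nu]\le K,\qquad\nabla g_\nu=w_\nu\ \text{ a.e.}$$
By Arzelà–Ascoli, $w_\nu$ converges in distributions as $\nu\to\mu$ if and only if $g_\nu\rightharpoonup g$ for some $g$. The distributional limit is then $\nabla g$.

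Suppose that $g_\nu\rightharpoonup g$, and take $\nu_n,\nu_n',t_n,\sigma$ as in the definition of a strict derivative. Since $\mathcal A$ is dense and $f$ is Lipschitz, we may move $\nu_n,\nu_n'$ by $o(t_n)$ and assume that they lie in the convex set $\mathcal A\cap B$. The function $f$ is differentiable along the segment joining them. By the mean value theorem, there is $\eta_n$ on this segment with
$$\frac{f(\nu_n')-f(\nu_n)}{t_n}=\frac{\nu_n'-\nu_n}{t_n}(g_{\eta_n}).$$
Since $\eta_n\to\mu$ and $[g_{\eta_n}]\le K$, the right side tends to $\sigma(g)$.

Conversely, let $g$ be a strict flat derivative. Let $\nu_n\to\mu$ in $\mathcal A\cap B$, and fix $x\in\mathbb R^d$. Let $\beta_n$ be the normalized restriction of $\nu_n$ to $B(0,1/n)$. Then $\sigma_n=\delta_x-\beta_n$ converges to $\delta_x-\delta_0$ in $\mathcal M$. Choose $0<t_n\le1/n$ so small that $\nu_n'=\nu_n+t_n\sigma_n$ is a probability measure and
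$$\Big|\frac{f(\nu_n')-f(\nu_n)}{t_n}-\sigma_n(g_{\nu_n})\Big|\le\frac1n.$$
Strict differentiability gives $g_{\nu_n}(x)\to g(x)-g(0)$. By equicontinuity, $g_{\nu_n}\rightharpoonup g$. $\square$

### Proof of Corollary 5

By Lemma 6, $f$ is Lipschitz near $\mu$.

In case (i), $\mu$ is equivalent to $Q_\xi$. So $\mu$ is Lipschitz-connected, and every $(L'Q)_\xi$ is supported in $S$. Theorem 2(B) gives a flat derivative $g$ on $S$.

In case (ii), Theorem 4 gives a flat derivative $g$ on $\mathbb R^d$, with $\nabla g=\partial f(\mu)$ Lebesgue-a.e.

In both cases, $\nabla_\mu g=P_\mu\partial f(\mu)$ by Theorem 1(a), since $\nabla_\mu g$ depends only on $g|_S$.

*Proof of (6).* Let $L_n$ be densities with $t_n=\|L_n-L\|_p\to0^+$. Put $H_n=(L_n-L)/t_n$ and $\sigma_n=(H_nQ)_\xi$. The measures $(H_n^\pm Q)_\xi$ have mass at most $1$. By Hölder's inequality,
$$\sup_n\int_{|x|>R}m^2\,d(H_n^\pm Q)_\xi\le\|m(\xi)^2\mathbf 1_{|\xi|>R}\|_q\longrightarrow0\qquad(R\to\infty).$$
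For $q=\infty$, this uses the boundedness of $\xi$.

By Prokhorov's theorem, every subsequence has a further subsequence along which $\sigma_n$ converges weakly to some $\sigma\in\mathcal M$. The tail bound and Arzelà–Ascoli make this convergence uniform over $\{k:[k]\le1,\ k(0)=0\}$. Thus $\|\sigma_n-\sigma\|\to0$. Along that subsequence,
$$\frac{F(L_n)-F(L)}{t_n}-\sigma_n(g)\to\sigma(g)-\sigma(g)=0.$$
This proves (6).

*The identity at every point.* We use a computation from [RW]. Put
$$\nu_{t,x}=(1-t)\mu+t\delta_x,\qquad g_t(x)=\frac{f(\nu_{t,x})-f(\mu)}t.$$
The measure $\nu_{t,x}$ is the law of $X\mathbf 1_{A^c}+x\mathbf 1_A$, where $X\sim\mu$ and $A$ is an independent event of probability $t$. For $x$ in a fixed ball and small $t$, the chain rule for the lift gives $\nabla g_t(x)=\partial f(\nu_{t,x})(x)$.

Under the locally uniform convergence hypothesis, these gradients converge to $\partial f(\mu)$ uniformly on the ball as $t\downarrow0$. Also $g_t\to g-\mu(g)$ pointwise. Therefore $g$ is differentiable everywhere and satisfies (2).

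*Continuity.* Suppose that case (ii) applies at every $\mu$, and normalize the derivatives by $g_\mu(0)=0$. By the proof of Theorem 4, each $g_\mu$ is the locally uniform limit of $g_\nu$ as $\nu\to\mu$ in the dense set $\mathcal A$. Hence $\mu\mapsto g_\mu$ is continuous for locally uniform convergence, and $[g_\mu]$ is locally bounded. Since $m(\xi)^2\in L^q(Q)$, the map $L\mapsto g_{(LQ)_\xi}(\xi)$ is continuous from the densities in $L^p(Q)$ to $L^q(Q)$. $\square$
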